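\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}

\begin{document}

\title[A short proof for discrete Hammersley]
{A short proof of the order of the variance in the discrete Hammersley process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciech and Georgiou proved that the last passage time of the discrete Hammersley process with invariant boundaries has variance of order $N^{2/3}$ in characteristic directions. We give a short, self-contained proof of both bounds. It combines the exponential identity of Rains and of Emrah, Janjigian and Sepp\"al\"ainen with two deterministic inequalities. One of these is a midpoint inequality in the boundary weights, and it controls the lower tail directly. Neither a variance formula nor an estimate on maximal paths is needed. The same argument gives the order of every absolute central moment.
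\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the problem}
Mark each site of $\N^2$ independently with probability $p\in(0,1)$, and ask for the longest chain of marked sites in a rectangle that increases strictly in both coordinates. This last passage model is the discrete Hammersley process. Sepp\"al\"ainen \cite{Sep} introduced it and found its law of large numbers. Suitable Bernoulli weights on the two axes make the increments of the passage time stationary \cite{BEGG,CiG}.

The main theorem of Ciech and Georgiou \cite{CiG} states that, in the characteristic direction of this boundary model, the variance at scale $N$ lies between two positive multiples of $N^{2/3}$. This is the order expected in the Kardar--Parisi--Zhang (KPZ) class. We prove that theorem starting from the definition of the model.

\subsection{Invariant models and KPZ exponents}
The proof in \cite{CiG} follows the coupling method of Cator and Groeneboom \cite{CaG} and of Bal\'azs, Cator and Sepp\"al\"ainen \cite{BCS}. A variance formula reduces the problem to locating the point where a maximal path exits the axes. This exit point is bounded above by comparing variances at different boundary parameters. It is bounded below by means of a reversed process, competition interfaces and a Brownian limit.

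The method has since been simplified in related models. For the O'Connell--Yor polymer, Noack and Sosoe \cite{NS} obtained the upper bound from the variance formula and convexity in the boundary parameter; see also \cite{LNS}. For exponential weights, Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} derived an exponential identity of Rains \cite{Rai} by a change of measure, and used it to estimate the upper tail and the exit point.

The lower tail is harder to reach. Emrah, Georgiou and Ortmann \cite{EGO} and Landon and Sosoe \cite{LS} bound it by combining the identity with exit point estimates. For the closely related stochastic six vertex model, second class particles play this role \cite{LS6}. Exit points are also the route to the variance in the recent general framework of Ko{\l}odziejek, Sorensen and Zeng, who note that it does not include the present model \cite[Section 2.3]{KSZ}.

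\subsection{The lower tail from a midpoint inequality}
Let $G_0$ be the stationary passage time. Let $G_1$ and $G_2$ be the passage times after one and two doses of extra weight are added to the horizontal axis. The exponential identity bounds the lower tail of $G_1$, and also the upper tail of $G_2$. Since $G_0\le G_1$, monotonicity says nothing about the lower tail of $G_0$. However, the two doses can be placed on disjoint sets of sites, and then
\[
G_0\ \ge\ G_1+\widetilde G_1-G_2
\]
in every environment, where $\widetilde G_1$ receives only the second dose and has the law of $G_1$. The lower tail of $G_0$ is thus bounded by three tails that are already under control.

This step replaces both the variance formula and the exit point estimates, and we are not aware of an earlier use of it. It is a discrete form of the convexity exploited in \cite{NS,LNS,LS}, and it rests on an elementary case of the fact that maximisation over a lattice preserves supermodularity \cite{Top}. The other ingredients are known, and we include their proofs. Lemma \ref{lem:burke} is the Burke property of \cite{BEGG,CiG}, and Proposition \ref{prop:id} is proved by the argument of \cite{EJS}. Our upper and lower bounds on positive exponential moments follow the upper tail analysis of \cite{EJS,LS}.

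\subsection{Structure of the paper}
Section \ref{sec:model} defines the boundary model and states the results. Section \ref{sec:burke} establishes Burke's property and the exponential identity. The upper bound for the variance is proved in Section \ref{sec:ub} and the lower bound in Section \ref{sec:lb}.

\subsection{Notation}
We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$, and $\Ber(r)$ is the Bernoulli law with mean $r$. For vectors, the order $\le$, the minimum $\wedge$ and the maximum $\vee$ act coordinatewise, and $|y|$ is the sum of the coordinates of $y$. Constants in $O(\cdot)$ terms do not depend on $N$.

\section{The boundary model and the main results}\label{sec:model}

Fix $p\in(0,1)$ and i.i.d.\ $\Ber(p)$ bulk weights $\{\om_{i,j}\}_{(i,j)\in\N^2}$. Place weights $x_i\in\{0,1\}$ at the sites $(i,0)$ and $y_j\in\{0,1\}$ at the sites $(0,j)$, for $i,j\in\N$. Paths start at the origin and take steps $e_1$, $e_2$ or $e_1+e_2$. A step into $(i,0)$ collects $x_i$, a step into $(0,j)$ collects $y_j$, and a diagonal step into $(i,j)$ collects $\om_{i,j}$. All other steps collect nothing.

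The last passage time $G_{m,n}$ is the largest total weight of a path to $(m,n)$. Equivalently, as in \cite[Lemma 3.1]{CiG}, we have $G_{i,0}=x_1+\dots+x_i$, $G_{0,j}=y_1+\dots+y_j$ and
\begin{equation}\label{eq:rec}
G_{i,j}=\max\{G_{i-1,j},\ G_{i,j-1},\ G_{i-1,j-1}+\om_{i,j}\},\qquad (i,j)\in\N^2 .
\end{equation}

In the invariant model with parameter $u\in(0,1)$, all weights are independent and
\[
x_i\sim\Ber(u),\qquad y_j\sim\Ber(q),\qquad q=\frac{p(1-u)}{u+p(1-u)} .
\]
Its passage time is denoted by $G^{(u)}_{m,n}$, and its characteristic endpoint is
\begin{equation}\label{eq:char}
(m_u(N),n_u(N))=\Big(N,\Big\lfloor \frac Np\big(p+(1-p)u\big)^2\Big\rfloor\Big)
=\Big(N,\Big\lfloor N\,\frac{u(1-u)}{q(1-q)}\Big\rfloor\Big).
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{CiG}}]\label{thm:var}
For all $p,u\in(0,1)$ there are constants $0<C_1\le C_2<\infty$, depending only on $p$ and $u$, such that
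\[
C_1N^{2/3}\le \Var\big(G^{(u)}_{m_u(N),n_u(N)}\big)\le C_2N^{2/3}\qquad\text{for all }N\in\N .
\]
\end{theorem}

We deduce this from three bounds on exponential moments. Set
\[
\kappa=\frac{u(1-u)(1-u-q)}{3}=\frac{(1-p)u^2(1-u)^2}{3(p+(1-p)u)}>0
\]
and
\[
X_N=(\kappa N)^{-1/3}\Big(G^{(u)}_{m_u(N),n_u(N)}-\E G^{(u)}_{m_u(N),n_u(N)}\Big).
\]

\begin{theorem}\label{thm:exp}
Let $K=e^{37}+e$. For all $p,u\in(0,1)$,
\begin{gather}
\limsup_{N\to\infty}\E e^{X_N}\le K,\qquad \limsup_{N\to\infty}\E e^{-X_N/3}\le K,\label{eq:expub}\\
\liminf_{N\to\infty}\E e^{X_N/2}\ge e^{1/8}.\label{eq:explb}
\end{gather}
\end{theorem}

\section{Burke's property and an exponential identity}\label{sec:burke}

We give each axis its own parameter. For $\alpha\in\R$ let
\[
a(\alpha)=\frac{e^{\alpha}}{1+e^{\alpha}},\qquad b(\alpha)=\frac{pe^{-\alpha}}{1+pe^{-\alpha}},
\]
so that $a'=a(1-a)$ and $b'=-b(1-b)$. Take i.i.d.\ uniform variables $U_i,V_j$ on $[0,1]$, independent of the bulk, and put
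\[
x^\alpha_i=\ind\{U_i\le a(\alpha)\},\qquad y^\beta_j=\ind\{V_j\le b(\beta)\}.
\]
Let $G^{\alpha,\beta}_{m,n}$ be the passage time with boundary weights $x^\alpha$ and $y^\beta$. It is nondecreasing in $\alpha$ and nonincreasing in $\beta$. For $\theta=\log\frac{u}{1-u}$ we have $a(\theta)=u$ and $b(\theta)=q$, so we may take $G^{(u)}=G^{\theta,\theta}$.

\subsection{General rectangles}
In this subsection $(m,n)\in\Z_+^2$ is arbitrary.

\begin{lemma}[Burke's property]\label{lem:burke}
The increment $G^{\alpha,\alpha}_{m,n}-G^{\alpha,\alpha}_{0,n}$ is a sum of $m$ independent $\Ber(a(\alpha))$ variables.
\end{lemma}

\begin{proof}
Abbreviate $a=a(\alpha)$ and $b=b(\alpha)$, and note that $ab=p(1-a)(1-b)$. Consider the unit square with north-east corner $(i,j)$. Let $I,J$ be the increments of $G^{\alpha,\alpha}$ along its south and west sides, and let $\om=\om_{i,j}$. By \eqref{eq:rec}, the increments along its north and east sides are $M-J$ and $M-I$, where $M=\max\{I,J,\om\}$. The square therefore acts on $(I,J)$ by
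\[
(1,0)\mapsto(1,0),\qquad (0,1)\mapsto(0,1),\qquad (1,1)\mapsto(0,0),\qquad (0,0)\mapsto(\om,\om).
\]
If $(I,J)$ is independent of $\om$ and has law $\Ber(a)\otimes\Ber(b)$, then its image has the same law. Indeed, $(1,0)$ and $(0,1)$ keep their probabilities, and $(1,1)$ receives probability $p(1-a)(1-b)=ab$.

Now take the lattice path that runs from $(0,n)$ down to the origin and then right to $(m,0)$. Its increments are independent, $\Ber(a)$ on horizontal edges and $\Ber(b)$ on vertical edges. Sweep the path across the rectangle one square at a time, taking the rows from bottom to top and each row from left to right. Each move replaces the south and west sides of a square by its north and east sides. The weight of that square is independent of the increments along the current path, so the move preserves the stated product law. The final path contains the north side of the rectangle.
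\end{proof}

Define
\[
\Lambda(\alpha)=m\log(1+e^{\alpha})-n\log(1+pe^{-\alpha}).
\]
Since $G^{\alpha,\alpha}_{0,n}$ has mean $nb(\alpha)$, Lemma \ref{lem:burke} gives
\begin{equation}\label{eq:mean}
\E G^{\alpha,\alpha}_{m,n}=m\,a(\alpha)+n\,b(\alpha)=\Lambda'(\alpha).
\end{equation}

\begin{proposition}\label{prop:id}
For all $\alpha,\beta\in\R$,
\[
\E \exp\big\{(\beta-\alpha)G^{\alpha,\beta}_{m,n}\big\}=\exp\{\Lambda(\beta)-\Lambda(\alpha)\}.
\]
\end{proposition}

\begin{proof}
Only the first $n$ vertical weights matter. For $y\in\{0,1\}^n$,
\[
e^{(\beta-\alpha)|y|}\,\P\{y^\beta=y\}=\frac{(pe^{-\alpha})^{|y|}}{(1+pe^{-\beta})^n}
=\Big(\frac{1+pe^{-\alpha}}{1+pe^{-\beta}}\Big)^{n}\,\P\{y^\alpha=y\}.
\]
Write $G_{m,n}=|y|+(G_{m,n}-G_{0,n})$ and sum over $y$. The display above and Lemma \ref{lem:burke} give
\begin{align*}
\E e^{(\beta-\alpha)G^{\alpha,\beta}_{m,n}}
&=\Big(\frac{1+pe^{-\alpha}}{1+pe^{-\beta}}\Big)^{n}\,\E e^{(\beta-\alpha)(G^{\alpha,\alpha}_{m,n}-G^{\alpha,\alpha}_{0,n})}\\
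&=\Big(\frac{1+pe^{-\alpha}}{1+pe^{-\beta}}\Big)^{n}\Big(\frac{1+e^{\beta}}{1+e^{\alpha}}\Big)^{m}.\qedhere
\end{align*}
\end{proof}

\subsection{Characteristic rectangles}
From now on $(m,n)$ is the point \eqref{eq:char}. Put $h=(\kappa N)^{-1/3}$ and
\[
X^{s,t}=h\big(G^{\theta+sh,\,\theta+th}_{m,n}-\Lambda'(\theta)\big),\qquad s,t\in\R .
\]
These variables are nondecreasing in $s$ and nonincreasing in $t$, and $X^{0,0}=X_N$ by \eqref{eq:mean}.

\begin{corollary}\label{cor:lim}
For fixed $s,t\in\R$,
\begin{equation}\label{eq:lim}
\lim_{N\to\infty}\E e^{(t-s)X^{s,t}}=e^{t^3-s^3}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:char} we have $nq(1-q)=Nu(1-u)+O(1)$. Differentiating \eqref{eq:mean} therefore gives
\begin{align*}
\Lambda''(\theta)&=Nu(1-u)-nq(1-q)=O(1),\\
\Lambda'''(\theta)&=Nu(1-u)(1-2u)+nq(1-q)(1-2q)=6\kappa N+O(1).
\end{align*}
Also $\Lambda^{(4)}=O(N)$ uniformly on $\R$, because $a'''$ and $b'''$ are bounded. By Taylor's formula,
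\[
\Lambda(\theta+th)=\Lambda(\theta)+th\Lambda'(\theta)+t^3+O(h),
\]
and likewise with $s$ in place of $t$. Now apply Proposition \ref{prop:id} with $\alpha=\theta+sh$ and $\beta=\theta+th$.
\end{proof}

The limit \eqref{eq:lim} is the only information about the bulk distribution used in the asymptotic estimates below.

\section{Upper bound for the variance}\label{sec:ub}

\subsection{Two deterministic inequalities}
Fix the bulk weights and write $G(x,y)$ for $G_{m,n}$ as a function of the boundary weights.

\begin{lemma}\label{lem:det}
For all $x,x'\in\{0,1\}^m$ and $y,y'\in\{0,1\}^n$,
\begin{gather}
G(x,y)\le \max\{G(x,y'),\,G(x',y)\},\label{eq:split}\\
G(x,y)+G(x',y)\le G(x\wedge x',y)+G(x\vee x',y).\label{eq:super}
\end{gather}
\end{lemma}

\begin{proof}
A maximal path for $(x,y)$ collects weight from at most one axis. Changing the weights on the other axis leaves its total unchanged, which proves \eqref{eq:split}.

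For \eqref{eq:super}, let $\pi$ and $\pi'$ be maximal paths for $(x,y)$ and $(x',y)$. Suppose that they take $k$ and $k'$ steps along the horizontal axis. By symmetry we may assume $k\le k'$, and then
\[
\sum_{i\le k}x_i+\sum_{i\le k'}x'_i\le\sum_{i\le k}(x_i\wedge x'_i)+\sum_{i\le k'}(x_i\vee x'_i).
\]
So the combined weight of the two paths does not decrease when $\pi$ is evaluated with $x\wedge x'$ and $\pi'$ with $x\vee x'$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of \eqref{eq:expub}]
\emph{Upper tail.} Monotonicity and \eqref{eq:split} give
\[
X_N\le X^{3,0}\le\max\{X^{3,4},X^{-1,0}\}.
\]
Both variables in the maximum have $t-s=1$. Hence, by \eqref{eq:lim},
\begin{equation}\label{eq:up}
\E e^{X_N}\le\E e^{X^{3,0}}\le \E e^{X^{3,4}}+\E e^{X^{-1,0}}\longrightarrow e^{37}+e=K .
\end{equation}

\emph{Lower tail.} Let $\delta=a(\theta+h)-u>0$. Since $a'(\theta)>0$, the ratio $(a(\theta+3h)-u)/\delta$ tends to $3$. Take $N$ large enough that $u+2\delta\le a(\theta+3h)$, and define
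\[
\tilde x_i=\ind\big\{U_i\in[0,u]\cup(u+\delta,u+2\delta]\big\},\qquad
\widetilde X=h\big(G(\tilde x,y^\theta)-\Lambda'(\theta)\big).
\]
Like $x^{\theta+h}_i=\ind\{U_i\le u+\delta\}$, the variables $\tilde x_i$ are i.i.d.\ $\Ber(u+\delta)$ and independent of $y^\theta$ and the bulk. Thus $\widetilde X$ has the law of $X^{1,0}$. Moreover,
\[
x^{\theta+h}\wedge\tilde x=x^\theta,\qquad x^{\theta+h}\vee\tilde x\le x^{\theta+3h},
\]
so \eqref{eq:super} and monotonicity yield the midpoint inequality
\[
X^{1,0}+\widetilde X\le X_N+X^{3,0}.
\]
By convexity of the exponential function,
\[
e^{-X_N/3}\le e^{(X^{3,0}-X^{1,0}-\widetilde X)/3}\le\tfrac13\big(e^{X^{3,0}}+e^{-X^{1,0}}+e^{-\widetilde X}\big).
\]
Take expectations. The first term is bounded in \eqref{eq:up}, and $\E e^{-X^{1,0}}\to e^{-1}$ by \eqref{eq:lim}. Therefore
\[
\limsup_{N\to\infty}\E e^{-X_N/3}\le \tfrac13(K+2e^{-1})\le K.\qedhere
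\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}, upper bound]
The variance equals $(\kappa N)^{2/3}\,\E X_N^2$. Since $z^2\le 2e^{z}+18e^{-z/3}$ for all real $z$, \eqref{eq:expub} gives $\limsup_N\E X_N^2\le 20K$. Each $X_N$ is a bounded random variable, so $\sup_N\E X_N^2<\infty$.
\end{proof}

\section{Lower bound for the variance}\label{sec:lb}

\begin{proof}[Proof of \eqref{eq:explb}]
Monotonicity gives $X_N\ge X^{0,1/2}$, and $\E e^{X^{0,1/2}/2}\to e^{1/8}$ by \eqref{eq:lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}, lower bound]
For all real $z$ we have $e^z-1\le ze^z$. By the Cauchy--Schwarz inequality,
\[
\E e^{X_N/2}-1\le\tfrac12\,\E\big[X_Ne^{X_N/2}\big]\le\tfrac12\big(\E X_N^2\big)^{1/2}\big(\E e^{X_N}\big)^{1/2}.
\]
Together with \eqref{eq:expub} and \eqref{eq:explb}, this shows that
\[
\liminf_{N\to\infty}\E X_N^2\ge \frac{4(e^{1/8}-1)^2}{K}>0 .
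\]
Finally, the variance is positive for each $N\ge1$: the passage time is $0$ when all weights in the rectangle vanish, and is at least $1$ when $x_1=1$. Hence $\inf_N\E X_N^2>0$.
\end{proof}

\begin{remark}
The proof shows that the lower and upper limits of the variance divided by $(\kappa N)^{2/3}$ lie between two positive constants that depend on neither $p$ nor $u$.

It also gives the order of every absolute central moment. For each $r>0$, \eqref{eq:expub} implies $\sup_N\E|X_N|^r<\infty$. The bound $\inf_N\E|X_N|^r>0$ follows from Jensen's inequality when $r\ge2$, and from $(\E X_N^2)^2\le\E|X_N|^r\,\E|X_N|^{4-r}$ when $r<2$. Thus the absolute central moment of order $r$ of $G^{(u)}_{m_u(N),n_u(N)}$ lies between two positive multiples of $N^{r/3}$.
\end{remark}

\end{document}
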